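\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\EE{{\mathbf E}}
\newcommand\PP{{\mathbf P}}
\newcommand\one{{\mathbf 1}}
\newcommand\dv{\operatorname{div}}
\newcommand\eps{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\LL{{\mathcal L}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{Exact decay rates for the fractional Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of relaxation of $\partial_t f=I[f]+\dv(Ef)$, where $I$ is a fractional Laplacian of order $\alpha\in(0,2)$, in polynomially weighted Lebesgue spaces. For any force $E$ with bounded gradient and any $k>0$, exponential decay in $L^1(\br{x}^k)$ holds if and only if $k<1+\alpha$ and the flow of $-E$ contracts exponentially at infinity. The rate is the smaller of an explicit exponent of this flow and a mixing rate that does not depend on the space. A similar formula holds in $L^p$, $1<p\le\infty$. For $\kappa$-monotone forces of arbitrary growth, we obtain in $L^1(\br{x}^k)$ the optimal bound $Ce^{-\kappa\min(k,1)t}$. We also find the optimal upper limit on $k$ for superlinear forces.
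\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020):} 35Q84, 35B40, 35R11, 47D06, 60J76.

\tableofcontents

\section{Introduction}

\subsection{Model and main results}

Let $d\ge1$, $\alpha\in(0,2)$ and $\nu(z):=|z|^{-d-\alpha}$. Given a force $E\in C^1(\R^d;\R^d)$, we study the equation
\begin{equation}\label{eq:FP}
\partial_t f=\LL f:=I[f]+\dv(Ef),\qquad I[f](x):=\mathrm{p.v.}\int\big(f(x+z)-f(x)\big)\nu(z)\,dz .
\end{equation}
Up to a positive factor, $I=-(-\Delta)^{\alpha/2}$. The solution is written $f(t)=S_tf_0$, see Section~\ref{sec:prelim}.

We set $\br{x}:=(1+|x|^2)^{1/2}$ and $\br{f}:=\int f$. For $1\le p\le\infty$, with conjugate exponent $p'$, the space $L^p_k=L^p(\br{x}^k)$ has the norm $\|f\|_{p,k}:=\|\br{x}^kf\|_{L^p}$. Throughout the paper,
$$
\ell:=k-d/p',
$$
so that $L^p_k\subset L^1$ when $\ell>0$. We want to estimate
$$
N_{p,k}(t):=\sup\big\{\|S_tg\|_{p,k}:\ g\in L^1,\ \br{g}=0,\ \|g\|_{p,k}\le1\big\}\in[0,\infty].
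$$
If $\mu$ is a steady state of mass $1$, this is the best constant in
$$
\|f(t)-\mu\br{f_0}\|_{p,k}\le N_{p,k}(t)\,\|f_0-\mu\br{f_0}\|_{p,k}.
$$
Only differences are measured here, so $\mu$ need not belong to $L^p_k$. Tristani \cite{Tr} proved that for $E(x)=x$ and $0<k<\alpha$, one has $N_{1,k}(t)\le C_ae^{-at}$ for all $a<\min(k,\lambda_2)$, where $\lambda_2$ is the rate of decay in $L^2(\mu^{-1/2})$.

Our results involve two numbers. We call $\lambda>0$ a \emph{local rate} if, for every $R$,
$$
\|S_tg\|_{L^1}\le C_R\,e^{-\lambda t}\|g\|_{L^1}\quad\text{for all $t\ge0$ and all $g$ of mass zero supported in the ball $B_R$.}
$$
The first number is the supremum $\lambda_*$ of the local rates. It does not depend on $p$ or $k$. The second is defined when $\nabla E$ is bounded, and depends only on the flow $\phi_t$ of $\dot x=-E(x)$:
\begin{equation}\label{eq:Theta}
\Theta_{p,k}:=-\lim_{t\to\infty}\frac1t\,\limsup_{|x|\to\infty}\,\log\Big(|\det\nabla\phi_t(x)|^{-1/p'}\,\frac{\br{\phi_t(x)}^k}{\br{x}^k}\Big).
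\end{equation}
We say that $(p,k)$ is \emph{admissible} if $0<\ell<1+\alpha$, or if $p=\infty$ and $\ell=1+\alpha$.

\begin{theo}\label{th:main}
Assume that $\nabla E$ is bounded. If $p>1$, assume also that $\dv E$ is $C^1$ with $|\nabla\dv E|\le C\br{x}^{-\delta}$ for some $\delta>0$. Let $\ell>0$.
\begin{itemize}
\item[{\bf (i)}] If $(p,k)$ is not admissible, then $N_{p,k}$ is unbounded on every interval $[0,t_0]$, $t_0>0$.
\item[{\bf (ii)}] For all $t\ge0$, $N_{p,k}(t)\ge2^{-d-1}e^{-\Theta_{p,k}t}$.
\item[{\bf (iii)}] If $(p,k)$ is admissible, $\Theta_{1,1}>0$ and $\Theta_{p,k}>0$, then $N_{p,k}$ is bounded, $\lambda_*>0$, and
$$
\lim_{t\to\infty}\frac1t\log N_{p,k}(t)=-\min(\Theta_{p,k},\lambda_*).
$$
\end{itemize}
In particular, for $k>0$, an estimate $N_{1,k}(t)\le Ce^{-at}$ with $a>0$ holds if and only if $k<1+\alpha$ and $\Theta_{1,1}>0$. The supremum of such $a$ is $\min(k\,\Theta_{1,1},\lambda_*)$.
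\end{theo}

The next theorem has no loss in the exponent and puts no upper bound on $E$ or $\nabla E$. A \emph{weight of order $k\in\R$} is a function $m=\br{x}^ke^u$, where $u\in C^2$ is bounded and $|\nabla u|+|\nabla^2u|\le C\br{x}^{-\delta}$. Here and below, $\delta\in(0,1]$ is a fixed number, which may be as small as we like. Put
$$
\psi_{m,p}:=\frac{\dv E}{p'}-\frac{E\cdot\nabla m}{m}.
$$
We use the following two conditions, in which $\kappa,\theta>0$:
\begin{align}
&\psi_{\varrho,1}\le-\kappa+C\br{x}^{-\delta}&&\text{for some weight $\varrho$ of order $1$,}\tag{C}\label{C}\\
&\psi_{m,p}\le-\theta+C\br{x}^{-\delta}&&\text{for some weight $m$ of order $k$.}\tag{D}\label{D}
\end{align}
Condition \eqref{C} holds if $E\cdot x\ge\kappa|x|^2-C\br{x}^{2-\delta}$. For $p=1$ and $k>0$, it implies \eqref{D} with $m=\varrho^k$ and $\theta=\kappa k$. Finally, let
$$
\omega_{p,\ell}(t):=e^{-\min(\ell,1)t}\quad\text{if }\ell\ne1,\qquad\omega_{p,1}(t):=(1+t)^{1/p'}e^{-t}.
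$$

\begin{theo}\label{th:sharp}
Under \eqref{C}, there is a unique steady state $\mu\in L^1$ of mass $1$, and $\lambda_*>0$. Assume also \eqref{D} and $0<\ell<1+\alpha$.
\begin{itemize}
\item[{\bf (i)}] For every local rate $\lambda\neq\theta$, we have $N_{p,k}(t)\le Ce^{-\min(\theta,\lambda)t}$.
\item[{\bf (ii)}] If $(E(x)-E(y))\cdot(x-y)\ge\kappa|x-y|^2$ for all $x,y$, which implies \eqref{C}, then
$$
N_{p,k}(t)\le C\big(e^{-\theta t}+\omega_{p,\ell}(\kappa t)\big).
$$
In particular, for every such force and every $k\in(0,1+\alpha)$,
$$
\|f(t)-\mu\br{f_0}\|_{L^1(\br{x}^k)}\le C\,e^{-\kappa\min(k,1)t}\,\|f_0-\mu\br{f_0}\|_{L^1(\br{x}^k)}.
$$
\end{itemize}
\end{theo}

For the equation of \cite{Tr} the upper and lower bounds match, which shows that (ii) is optimal.

\begin{cor}\label{cor:harm}
Let $E(x)=x$. If $(p,k)$ is admissible, then
$$
C^{-1}\omega_{p,\ell}(t)\le N_{p,k}(t)\le C\,\omega_{p,\ell}(t)\qquad\text{for all }t\ge0.
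$$
Otherwise, either $\ell\le0$ and $N_{p,k}\ge2^{-d-1}$, or $N_{p,k}$ is unbounded near $t=0$.
\end{cor}

Since $\mu$ is then comparable to $\br{x}^{-d-\alpha}$, the best value of $\lambda_2$ is $\alpha/2$. The rate in \cite{Tr} is therefore at most $\min(k,\alpha/2)$, for $k<\alpha$. The true rate is $\min(k,1)$, it is attained, and the true range is $k<1+\alpha$.

Superlinear forces allow a larger range of weights.

\begin{theo}\label{th:super}
Let $\beta,c>0$, and assume that $E\cdot x\ge c|x|^{2+\beta}$ for large $|x|$. If $p>1$, assume also that $\dv E\le(d+\beta+o(1))\,E\cdot x/|x|^2$ as $|x|\to\infty$. If
$$
\beta/p'<\ell<1+\alpha+\beta,
$$
then $N_{p,k}(t)\le Ce^{-\lambda t}$ for every local rate $\lambda$. If $|E|\le C\br{x}^{1+\beta}$ and $\ell>1+\alpha+\beta$, then $N_{p,k}$ is unbounded near $t=0$. For $p<\infty$ this is also the case when $\ell=1+\alpha+\beta$.
\end{theo}

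This applies to $E=\br{x}^\beta x$ for every $\beta>0$ and every $p\in[1,\infty]$.

\subsection{Known results}

Exponential decay of entropies for L\'evy-Fokker-Planck equations goes back to Biler and Karch \cite{BK} and Gentil and Imbert \cite{GI}. Tristani \cite{Tr} passed from $L^2(\mu^{-1/2})$ to $L^1_k$ by the enlargement method of Gualdani, Mischler and Mouhot \cite{GMM}. Mischler and Tristani \cite{MT} made the estimate uniform as $\alpha\to2$, and Tassi \cite{Ta} obtained uniform estimates for nonsingular approximations of $I$.

The closest works on nonlinear forces are those of Lafleche \cite{La} and Porretta \cite{Po}. For forces that behave like $\br{x}^\beta x$ with $\beta\ge0$, Lafleche proves exponential decay in $L^p_k$ for $k<\min(\alpha,1)$ and $p$ below a threshold. For the model force this threshold is our condition $\ell>\beta/p'$. Porretta treats general L\'evy operators in weighted $L^1$ spaces, which here means $k<\alpha$. Both also give algebraic rates under weaker confinement. Coupling methods yield exponential ergodicity in total variation and Wasserstein distances \cite{Ma,LW}. None of these works identifies the exponential rate in $L^1_k$. For superlinear forces, moments of order less than $\alpha+\beta$ are known to be finite \cite{KP}. Theorem~\ref{th:super} goes one unit beyond this.

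For $E(x)=x$, equation \eqref{eq:FP} is the fractional heat equation in self-similar variables, and its explicit kernel gives much more. V\'azquez \cite{Va} derives rates of convergence from it. Ishige, Kawakami and Michihisa \cite{IKM,IK} prove weighted estimates for data with vanishing moments, and their weights may have order larger than $\alpha$. After rescaling, these estimates contain a large part of the upper bound in Corollary~\ref{cor:harm}. The spectrum in weighted $L^2$ spaces is described, for $d=2$, by Huang, Li and Zhang \cite{HLZ}, following Gallay and Wayne \cite{GW}. A self-adjoint radial theory is given in \cite{CFG}. Corollary~\ref{cor:harm} thus serves mainly to check sharpness. To our knowledge, the three theorems, where no explicit kernel is available, are new.

\subsection{Method of proof and outline of the paper}

We use a splitting $\LL=\AA+\BB$ and Duhamel's formula, in the spirit of \cite{GMM,MM,Tr}, but we do not start from an $L^2$ estimate. Such an estimate may be false. For $E(x)=\mathsf Bx$ and $k>0$, formula \eqref{eq:Theta} gives
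$$
\Theta_{p,k}=kb-\operatorname{tr}\mathsf B/p',
$$
where $b$ is the least real part of an eigenvalue of $\mathsf B$. If $b>0$ and $\operatorname{tr}\mathsf B\ge(d+\alpha)b$, there is exponential decay in $L^1_k$ for $0<k<1+\alpha$, but no decay in the space $L^2_{(d+\alpha)/2}$ used in \cite{Tr}.

The proof rests on three points.
\begin{itemize}
\item To leading order, a jump to a remote point does not depend on where it starts. Its contribution cancels on functions of mass zero, whatever the force. This gains one moment.
\item We split the jump kernel itself. Then $\BB$ decays at exactly the rate $\theta$, while $\AA$ gains both weight and integrability. No Nash inequality is needed.
\item The gain of weight moves the Duhamel remainder to a space where the decay is strictly faster. This removes the loss in the exponent.
\end{itemize}
Two further ideas are borrowed. Using large jumps to bound total variation distances comes from \cite{Wa,SW}. Exponents such as \eqref{eq:Theta}, and the construction of adapted weights by averaging along a flow, are classical for weighted composition operators \cite{CL}.

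Section~\ref{sec:prelim} constructs the semigroups and proves the cancellation. Section~\ref{sec:abstract} derives decay from a splitting, and Section~\ref{sec:local} studies local rates. In Section~\ref{sec:decay} we build the splitting and prove the upper bounds. Section~\ref{sec:opt} contains the lower bounds and the proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:harm}.

\section{Preliminaries on the jumps and the semigroup}\label{sec:prelim}

\subsection{Small, large and far jumps}

Fix a smooth radial function $\chi$ with $\one_{B_{1/2}}\le\chi\le\one_{B_1}$. For $r\in(0,1]$, put
$$
\nu_0:=\nu\,\chi(\cdot/r),\qquad\nu_1:=\nu-\nu_0,\qquad M:=\int\nu_1,\qquad Jf:=\nu_1*f.
$$
Then $I=I_0+J-M$, where $I_0$ has kernel $\nu_0$. The function $\nu_1$ is smooth and equals $\nu$ outside $B_1$, and $M\to\infty$ as $r\to0$. Constants may depend on $r$ unless we say otherwise.

Products and real powers of weights are weights. Every weight $w$ satisfies $|\nabla w|+|\nabla^2w|\le C\br{x}^{-\delta}w$. By Taylor's formula and the symmetry of $\nu_0$,
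\begin{equation}\label{eq:I0}
|I_0[w]|\le C\br{x}^{-\delta}w,\qquad\text{with $C$ independent of $r$.}
\end{equation}
We shall often use that $\br{x}^{-d-s}\in L^p_k$ if and only if $\ell<s$, or $p=\infty$ and $\ell=s$.

We call a jump from $x$ to $y$ \emph{far} if $|y|>2\br{x}$. In that case $|y-x|>|y|/2>1$. Define
$$
Fg(y):=\int_{2\br{x}<|y|}\nu(y-x)g(x)\,dx,\qquad\widetilde Fg(y):=Fg(y)-\br{g}\,\nu(y)\one_{|y|>2}.
$$

\begin{lem}\label{lem:far}
For every $\sigma\in[0,1]$,
\begin{equation}\label{eq:far}
|\widetilde Fg(y)|\le C\br{y}^{-d-\alpha-\sigma}\|g\|_{1,\sigma}.
\end{equation}
If $(p,k)$ is admissible and $\br{g}=0$, then $\|Jg\|_{p,k}\le C\|g\|_{1,k+1}$.
\end{lem}

\begin{proof}
The kernel of $\widetilde F$ vanishes for $|y|\le2$ and equals $-\nu(y)$ for $2<|y|\le2\br{x}$. For $|y|>2\br{x}$ it equals $\nu(y-x)-\nu(y)=O(|x|\,|y|^{-d-\alpha-1})$. Its absolute value is thus at most $C\br{y}^{-d-\alpha}\min(1,\br{x}/\br{y})$, which gives \eqref{eq:far}.

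If $\br{g}=0$, then $Fg=\widetilde Fg$, and \eqref{eq:far} with $\sigma=1$ gives $\|Fg\|_{p,k}\le C\|g\|_{1,1}$. On the support of the kernel of $J-F$ we have $\br{y}\le3\br{x}$. Hence $\|(J-F)g\|_{p,k}\le3^k\|\nu_1\|_{L^p}\|g\|_{1,k}$.
\end{proof}

\subsection{The semigroups}

We refer to \cite{Ap} for It\^o's formula and the other basic facts on L\'evy processes. Let $\widetilde Z$ be the L\'evy process with generator $I_0$. Adding an independent compound Poisson process of intensity $\nu_1$ gives the process $Z$ with generator $I$. Consider
$$
dX=-E(X)\,dt+dZ,\qquad d\widetilde X=-E(\widetilde X)\,dt+d\widetilde Z,\qquad dY=E(Y)\,dt+d\widetilde Z.
$$
Starting points are written as superscripts. After subtracting the noise these are ordinary differential equations, so they have unique maximal solutions.

We always assume that $\nabla E$ is bounded or that \eqref{C} holds. Then $\widetilde X$ is global. In the first case this follows from Gronwall's lemma, and in the second from It\^o's formula and $I_0[\varrho]-E\cdot\nabla\varrho\le C\varrho$. The process $X$ is obtained by inserting finitely many large jumps in each bounded time interval, so it is global too. The process $Y$ may explode, at a time $\tau$.

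For a bounded continuous function $V$, define $S_t$ and $T^V_t$ by
$$
\int\varphi\,S_tg=\int g(x)\,\EE\varphi(X^x_t)\,dx,\qquad
\int\varphi\,T_t^Vg=\int g(x)\,\EE\Big[\varphi(\widetilde X^x_t)e^{-\int_0^tV(\widetilde X_s^x)ds}\Big]dx,
$$
and write $T_t$ when $V=0$. For a fixed path of the noise, $x\mapsto\widetilde X_t^x$ is a $C^1$ diffeomorphism between open sets, with Jacobian $\exp(-\int_0^t\dv E(\widetilde X^x_s)ds)$. Its inverse is the map $y\mapsto Y^y_t$ driven by $s\mapsto\widetilde Z_{(t-s)-}-\widetilde Z_t$, a process with the same law as $\widetilde Z$. Changing variables, we get
\begin{equation}\label{eq:rev}
T^V_tg(y)=\EE\Big[g(Y_t^y)\,e^{\int_0^t(\dv E-V)(Y^y_s)ds}\,\one_{t<\tau}\Big].
\end{equation}

Thus $T_t$ is a positive, mass preserving semigroup on $L^1$. It is strongly continuous: for $0\le g\in C_c$, Fatou's lemma gives $\liminf_{t\to0}T_tg\ge g$, so that $\|T_tg-g\|_{L^1}=2\int(g-T_tg)_+\to0$. Let $\LL_0$ be its generator. By the Feynman-Kac formula, $T_t^V$ is generated by $\LL_0-V$. By conditioning on the large jumps, $S_t$ is generated by $\LL=\LL_0+J-M$, and
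\begin{equation}\label{eq:duh}
S_t=e^{-Mt}T_t+\int_0^te^{-M(t-s)}T_{t-s}JS_s\,ds=e^{-Mt}T_t+\int_0^te^{-Ms}S_{t-s}JT_s\,ds.
\end{equation}
The semigroup $S_t$ is positive, preserves mass and does not depend on $r$. It solves \eqref{eq:FP} in the sense that, for $\varphi\in C_c^\infty$,
\begin{equation}\label{eq:weak}
\int\varphi\,S_tg=\int\varphi\,g+\int_0^t\!\!\int\big(I[\varphi]-E\cdot\nabla\varphi\big)S_sg\,dx\,ds.
\end{equation}
All Duhamel formulas and Dyson series below are understood in $L^1$. We estimate them in $L^p_k$ by the inequalities of Minkowski and Fatou, which also apply when $p=\infty$.

\subsection{Weighted estimates for the small jumps}

Let $\xi$ be $\widetilde X$ or $Y$. Its generator is $\mathcal G=I_0-E\cdot\nabla$ or $\mathcal G=I_0+E\cdot\nabla$, and we denote its lifetime by $\tau$. Let $w$ be a weight, and let $v$ and $h\ge0$ be continuous functions with $\mathcal Gw+vw\le-h$. It\^o's formula, stopped at the exit from large balls, and Fatou's lemma give
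\begin{equation}\label{eq:ito}
\EE\big[w(\xi_t)e^{\int_0^tv(\xi_u)du}\one_{t<\tau}\big]+\int_0^t\EE\big[h(\xi_s)e^{\int_0^sv(\xi_u)du}\one_{s<\tau}\big]ds\le w(\xi_0).
\end{equation}

\begin{lem}\label{lem:small}
Let $m$ be a weight with $\psi_{m,p}\le-\theta+C\br{x}^{-\delta}$. There is $A_0>0$, independent of $r$, such that for $V=A\br{x}^{-\delta}$ with $A\ge A_0$,
$$
\|m\,T^V_tg\|_{L^p}\le e^{-\theta t}\|mg\|_{L^p}.
$$
\end{lem}

\begin{proof}
Let $p=1$. By \eqref{eq:I0}, we have $I_0[m]-E\cdot\nabla m+(\theta-V)m\le0$ for large $A$. It remains to apply \eqref{eq:ito} to $\widetilde X$.

Let $p>1$ and $w=m^{-p'}$. For large $A$,
$$
I_0[w]+E\cdot\nabla w+(\dv E-p'V+p'\theta)w=I_0[w]+p'(\psi_{m,p}-V+\theta)w\le0 .
$$
By \eqref{eq:ito}, $\EE[w(Y^y_t)e^{\int_0^t(\dv E-p'V)(Y^y_s)ds}\one_{t<\tau}]\le e^{-p'\theta t}w(y)$. For $p=\infty$, this and \eqref{eq:rev} give the result. For $p<\infty$, H\"older's inequality in \eqref{eq:rev} gives
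$$
m\,|T_t^Vg|\le e^{-\theta t}\big(T_t|mg|^p\big)^{1/p},
$$
and we conclude because $T_t$ preserves mass.
\end{proof}

\section{Theorem of transfer of the semigroup decay}\label{sec:abstract}

\subsection{Notations}

In this section $p$ is fixed and $\ell>0$. We set
$$
\Gamma_k(t):=\sup\big\{\|S_tg\|_{L^1}:\ \br{g}=0,\ \|g\|_{p,k}\le1\big\}.
$$
This function is bounded and nonincreasing. We fix a probability density $\zeta\in C_c^\infty(B_1)$ and put $\Pi g:=g-\br{g}\zeta$.

Let $\eps\ge0$ and $\theta>0$. A \emph{splitting of type $(\eps,\theta)$ in $L^p_k$} consists of a decomposition $\LL=\AA+\BB$ and an operator $\widetilde\AA$. The operators $\AA$ and $\widetilde\AA$ are bounded on $L^1$ and agree on functions of mass zero, and $U_t:=e^{t\BB}$ has the following properties.
\begin{itemize}
\item[{\bf (S1)}] $\|U_tg\|_{p,k}\le Ce^{-\theta t}\|g\|_{p,k}$, and $U_1$ is bounded on $L^p_{k+\eps}$.
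\item[{\bf (S2)}] For every $\eta>0$ there is $C_\eta$ such that, for all $t\geq0$ and all continuous paths $s\mapsto g_s\in L^1$,
$$
\Big\|\int_0^tU_{t-s}\widetilde\AA g_s\,ds\Big\|_{p,k+\eps}\le\sup_{s\le t}e^{-\theta(t-s)}\big(\eta\|g_s\|_{p,k}+C_\eta\|g_s\|_{L^1}\big).
$$
\end{itemize}

\subsection{The abstract theorem}

\begin{theo}\label{th:abs}
Assume that there is a splitting of type $(\eps,\theta)$ in $L^p_k$. Then, for $t\ge0$ and integers $n\ge1$,
\begin{align}
N_{p,k}(t)&\le C\sup_{s\le t}e^{-\theta(t-s)}\Gamma_k(s),\label{eq:T1}\\
\Gamma_k(n)&\le Ce^{-\theta n}+C\sum_{j=0}^{n-1}e^{-\theta j}\,\Gamma_{k+\eps}(n-1-j).\label{eq:T2}
\end{align}
If $\eps>0$ and $\lambda$ is a local rate, then
\begin{equation}\label{eq:T3}
\Gamma_k(t)\le C_ae^{-at}\qquad\text{for all $a\in(0,\theta)$ with $a\le\lambda$.}
\end{equation}
\end{theo}

\begin{proof}
Let $\br{g}=0$ and $\|g\|_{p,k}\le1$.

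\emph{Step 1.} Since $S_sg$ has mass zero,
\begin{equation}\label{eq:duh2}
S_tg=U_tg+\int_0^tU_{t-s}\widetilde\AA S_sg\,ds.
\end{equation}
The Picard iterates of this equation, started from $U_tg$, converge to $S_tg$ in $C([0,t_0];L^1)$. By (S1) and (S2) with $\eta=1/2$, they are bounded in $L^p_k$, uniformly on $[0,t_0]$. By Fatou's lemma, $G(t):=\sup_{s\le t}e^{\theta s}\|S_sg\|_{p,k}$ is finite. Now \eqref{eq:duh2} gives
$$
G(t)\le C+\tfrac12G(t)+C\sup_{s\le t}e^{\theta s}\Gamma_k(s).
$$
As $\Gamma_k(0)>0$, this proves \eqref{eq:T1}. In particular $N_{p,k}$ is bounded. Using \eqref{eq:duh2} and (S2) once more, we find
\begin{equation}\label{eq:gain}
\|(S_1-U_1)h\|_{p,k+\eps}\le C\|h\|_{p,k}\qquad\text{whenever }\br{h}=0.
\end{equation}

\emph{Step 2.} Put $g_n:=\Pi U_ng$, so that $g_0=g$, and $r_n:=S_1g_n-g_{n+1}$. These functions have mass zero, and
$$
r_n=(S_1-U_1)g_n-\br{U_ng}U_1\zeta+\br{U_{n+1}g}\zeta.
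$$
By (S1) and \eqref{eq:gain}, $\|g_n\|_{p,k}+\|r_n\|_{p,k+\eps}\le Ce^{-\theta n}$. The telescopic identity
$$
S_ng=g_n+\sum_{j=0}^{n-1}S_{n-1-j}\,r_j
$$
then gives \eqref{eq:T2}.

\emph{Step 3.} Let $\br{h}=0$, $\|h\|_{p,k+\eps}\le1$ and $R\ge1$. Write $h=\Pi(h\one_{B_R})+\Pi(h\one_{B_R^c})$. The first term is supported in $B_R$ and bounded in $L^1$. The second has norm at most $CR^{-\eps}$ in $L^p_k$. Therefore
$$
\Gamma_{k+\eps}(n)\le C_Re^{-\lambda n}+CR^{-\eps}\Gamma_k(n).
$$
Insert this in \eqref{eq:T2} and put $G_n:=\max_{0\le j\le n}e^{aj}\Gamma_k(j)$. Since $a<\theta$ and $a\le\lambda$, we obtain $G_n\le C_{R,a}+C_aR^{-\eps}G_n$. For large $R$, this bounds $G_n$ uniformly in $n$. As $\Gamma_k$ is nonincreasing, \eqref{eq:T3} follows.
\end{proof}

\section{Semigroup decay for localized data}\label{sec:local}

\subsection{The steady state}

We use Harris' theorem in the form of \cite[Theorem~1.2]{HM}. Let $P$ be a Markov kernel, and let $w\ge1$ satisfy $Pw\le\gamma w+C$ with $\gamma<1$. Suppose that on each sublevel set of $w$, the measures $P(x,\cdot)$ are bounded below by a common nonzero positive measure. Then $P$ has a unique invariant probability measure $\mu$, and $\|P^n(x,\cdot)-\mu\|_{TV}\le Ce^{-\lambda n}w(x)$ for some $\lambda>0$.

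\begin{lem}\label{lem:harris}
Under \eqref{C}, there is a unique steady state $\mu\in L^1$ of mass $1$, and $\lambda_*>0$.
\end{lem}

\begin{proof}
Let $P_t(x,\cdot)$ be the law of $X_t^x$, and let $w\ge1$ be a multiple of $\varrho^{\alpha/2}$. The ratio $w(x+z)/w(x)$ is at most $C\br{z}^{\alpha/2}$ and tends to $1$ as $|x|\to\infty$. By dominated convergence and \eqref{eq:I0}, $I[w]/w\to0$ at infinity. So \eqref{C} gives $I[w]-E\cdot\nabla w\le-cw+C$ with $c>0$, and It\^o's formula gives $P_1w\le e^{-c}w+C$.

Let $|x|\le R$. By \eqref{eq:ito}, $\EE\varrho(\widetilde X^x_s)\le C_R$ for $s\le1$. Hence there is $R'$ with $\PP(|\widetilde X_s^x|\le R')\ge1/2$ for $s\le1$. On the annulus $\Omega:=\{R'+1<|y|<R'+2\}$, it follows that $\EE\,\nu_1(y-\widetilde X^x_s)\ge c_R>0$. Conditioning on the first large jump, we get
$$
P_1(x,\cdot)\ge c_R\,e^{-M}\int_0^1\!\!\int_\Omega P_{1-s}(y,\cdot)\,dy\,ds,
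$$
and the right-hand side does not depend on $x$.

Harris' theorem thus applies to $P_1$, and its exponent $\lambda$ is a local rate. By uniqueness, $\mu$ is invariant under every $P_t$. By dominated convergence, $S_nf\to\br{f}\mu$ in total variation for all $f\in L^1$. So $\mu\in L^1$, and it is the only steady state of mass $1$.
\end{proof}

\subsection{Local rates}

\begin{lem}\label{lem:mono}
If $(E(x)-E(y))\cdot(x-y)\ge\kappa|x-y|^2$, then for every $g\in L^1$ of mass zero,
$$
\|S_tg\|_{L^1}\le C\int\min\big(1,e^{-\kappa t}\br{x}\big)|g(x)|\,dx.
$$
Consequently $\Gamma_k(t)\le C\omega_{p,\ell}(\kappa t)$ whenever $\ell>0$.
\end{lem}

\begin{proof}
Choose $r$ so that $M>\kappa$, and denote the integral in the statement by $D(t)$. Two solutions driven by the same noise satisfy $|X^x_s-X^0_s|\le e^{-\kappa s}|x|$. Since $\br{g}=0$,
$$
JS_sg(y)=\int g(x)\,\EE\big[\nu_1(y-X^x_s)-\nu_1(y-X^0_s)\big]dx.
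$$
As $\nu_1\in W^{1,1}$, we get $\|JS_sg\|_{L^1}\le CD(s)\le Ce^{\kappa(t-s)}D(t)$ for $s\le t$. Moreover $e^{-Mt}\|g\|_{L^1}\le D(t)$. The first formula in \eqref{eq:duh} now gives the estimate.

The last assertion follows from H\"older's inequality, because
$$
\big\|\min(1,e^{-t}\br{x})\br{x}^{-k}\big\|_{L^{p'}}\le C\omega_{p,\ell}(t).
$$
To see this, treat the regions $\br{x}\le e^t$ and $\br{x}>e^t$ separately.
\end{proof}

The next lemma shows that no admissible space can have a rate better than $\lambda_*$.

\begin{lem}\label{lem:conv}
Assume \eqref{C}. If $(p,k)$ is admissible and $N_{p,k}(t)\le Ce^{-at}$ with $a>0$, then $a$ is a local rate.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:small} with $p=1$ and $m=\varrho^{k+1}$. It gives $\|T_sg\|_{1,k+1}\le Ce^{A_0s}\|g\|_{1,k+1}$, with $A_0$ independent of $r$. Choose $r$ so that $M>A_0+a$. If $\br{g}=0$, then $T_sg$ and $JT_sg$ have mass zero. The second formula in \eqref{eq:duh} and Lemma~\ref{lem:far} yield
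$$
\|S_tg\|_{L^1}\le e^{-Mt}\|g\|_{L^1}+C\int_0^te^{-(M-A_0)s}e^{-a(t-s)}ds\;\|g\|_{1,k+1}\le Ce^{-at}\|g\|_{1,k+1}.\qedhere
$$
\end{proof}

\section{Semigroup decay in $L^p(\br{x}^k)$}\label{sec:decay}

\subsection{Splitting of the operator}

\begin{lem}\label{lem:split}
Assume \eqref{C} and \eqref{D}. If $0<\ell<1+\alpha$, there is a splitting of type $(\eps,\theta)$ in $L^p_k$ for every small $\eps>0$. If $p=\infty$ and $\ell=1+\alpha$, there is one of type $(0,\theta')$ for every $\theta'\in(0,\theta)$.
\end{lem}

\begin{proof}
Choose $\sigma\in[0,1]$ and $\eps\ge0$ such that
\begin{equation}\label{eq:param}
\sigma<\ell,\qquad\eps<\delta\alpha/2,
\end{equation}
and such that $h(y):=\br{y}^{-d-\alpha-\sigma}$ belongs to $L^p_{k+\eps}$. In the first case we take $\sigma\in[0,1]\cap(\ell-\alpha,\ell)$, any small $\eps>0$, and $\theta':=\theta$. In the second we take $\sigma=1$ and $\eps=0$. Put
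$$
m_+:=m\varrho^\eps,\qquad\theta_+:=\theta+\kappa\eps.
$$
In both cases $\theta'<\theta_+$, and $\psi_{m_+,p}=\psi_{m,p}+\eps\psi_{\varrho,1}\le-\theta_++C\br{x}^{-\delta}$.

\emph{Step 1: the operators.} Take $V=A\br{x}^{-\delta}$, with $A$ so large that Lemma~\ref{lem:small} applies to both $m$ and $m_+$. Then choose $r$ so that $M\ge A$, and put $q:=1-V/M\in[0,1]$. We keep in $\BB$ the fraction
$$
b(x,y):=\one_{|y|\le2\br{x}}\,\min\{q(x),q(y)\}\,\min\Big\{1,\frac{m(x)}{m(y)},\frac{m_+(x)}{m_+(y)}\Big\}
$$
of the large jumps from $x$ to $y$. That is, we set
$$
J_bg(y):=\int\nu_1(y-x)\,b(x,y)\,g(x)\,dx,\qquad\BB:=\LL_0-M+J_b,\qquad\AA:=J-J_b.
$$
Then $\AA=\AA_1+F$, where $\AA_1$ has kernel $\nu_1(y-x)(1-b(x,y))\one_{|y|\le2\br{x}}$. Let $\widetilde\AA:=\AA_1+\widetilde F$. This operator is bounded on $L^1$ and agrees with $\AA$ on functions of mass zero.

\emph{Step 2: decay of $U_t$.} Write $\BB=(\LL_0-V-M)+K$ with $K:=V+J_b$. Let $w$ be $m$ or $m_+$. The kernel of $wJ_bw^{-1}$ is at most $\nu_1(y-x)\min\{q(x),q(y)\}$. This bound is symmetric, and its marginals are at most $Mq=M-V$. So $wKw^{-1}$ has norm at most $M$ on $L^1$ and on $L^\infty$, hence on $L^p$.

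Expand $U_t$ in Dyson series around $e^{-Mt}T^V_t$. All terms are positive operators, and by Lemma~\ref{lem:small},
\begin{equation}\label{eq:U}
\|m\,U_tg\|_{L^p}\le e^{-(M+\theta)t}\sum_{n\ge0}\frac{(Mt)^n}{n!}\|mg\|_{L^p}=e^{-\theta t}\|mg\|_{L^p}.
\end{equation}
The same estimate holds with $(m_+,\theta_+)$ in place of $(m,\theta)$. This proves (S1).

\emph{Step 3: the operator $\AA_1$.} We claim that
$$
1-b(x,y)\le C\br{x}^{-\delta}\br{y-x}\qquad\text{for }|y|\le2\br{x}.
$$
If $|y-x|\ge\br{x}/2$, the right-hand side is bounded below and there is nothing to prove. Otherwise $\br{\cdot}\ge\br{x}/2$ on the segment $[x,y]$. There $V$, $|\nabla\log m|$ and $|\nabla\log m_+|$ are at most $C\br{x}^{-\delta}$, and the claim follows.

Since also $1-b\le1$, we may raise the bound to the power $\alpha/2$. The kernel of $\AA_1$ is therefore at most $C\br{x}^{-\delta\alpha/2}\Lambda(y-x)$, where $\Lambda:=\br{\cdot}^{-d-\alpha/2}\in L^1\cap L^\infty$. On its support $\br{y}\le3\br{x}$, so
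$$
\br{\cdot}^{k+\eps}|\AA_1g|\le C\,\Lambda*\big(\br{\cdot}^{k+\eps-\delta\alpha/2}|g|\big).
$$
Cut $g$ at $|x|=R\geq1$. Young's inequality for the first line below and H\"older's inequality for the second give
\begin{equation}\label{eq:A1}
\begin{aligned}
\|\AA_1g\|_{p,k+\eps}&\le CR^{\eps-\delta\alpha/2}\|g\|_{p,k}+C_R\|g\|_{L^1},\\
\|g\|_{1,\sigma}&\le CR^{\sigma-\ell}\|g\|_{p,k}+C_R\|g\|_{L^1}.
\end{aligned}
\end{equation}
Both powers of $R$ are negative, by \eqref{eq:param}.

\emph{Step 4: proof of (S2).} By Step 2,
$$
\Big\|\int_0^tU_{t-s}\AA_1g_s\,ds\Big\|_{p,k+\eps}\le\frac{C}{\theta_+-\theta'}\,\sup_{s\le t}e^{-\theta'(t-s)}\|\AA_1g_s\|_{p,k+\eps}.
$$
By \eqref{eq:far} and the positivity of $U_t$, we have pointwise
$$
\Big|\int_0^tU_{t-s}\widetilde Fg_s\,ds\Big|\le CH\sup_{s\le t}e^{-\theta'(t-s)}\|g_s\|_{1,\sigma},\qquad H:=\int_0^\infty e^{\theta's}U_sh\,ds.
$$
Since $h\in L^p_{k+\eps}$ and $\theta'<\theta_+$, Step 2 shows that $H\in L^p_{k+\eps}$. Taking $R$ large in \eqref{eq:A1}, we obtain (S2) with exponent $\theta'$.
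\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

The first assertion is Lemma~\ref{lem:harris}. Take a splitting of type $(\eps,\theta)$, with $\eps>0$ and $\ell+\eps<1+\alpha$.

(i) If $\lambda<\theta$, then \eqref{eq:T3} gives $\Gamma_k(t)\le Ce^{-\lambda t}$. Let $\lambda>\theta$. The weight $m\varrho^\eps$ satisfies \eqref{D} with order $k+\eps$ and exponent $\theta+\kappa\eps$. We can therefore apply Lemma~\ref{lem:split} and \eqref{eq:T3} in $L^p_{k+\eps}$, and we get $\Gamma_{k+\eps}(t)\le Ce^{-at}$ for some $a>\theta$. Then \eqref{eq:T2} gives $\Gamma_k(t)\le Ce^{-\theta t}$. In both cases \eqref{eq:T1} concludes the proof.

(ii) Monotonicity gives $E\cdot x\ge\kappa|x|^2-|E(0)||x|$, hence \eqref{C} with $\varrho=\br{x}$. By \eqref{eq:T1} and Lemma~\ref{lem:mono},
$$
N_{p,k}(t)\le Ce^{-\theta t}\sup_{s\le t}e^{\theta s}\omega_{p,\ell}(\kappa s).
$$
The function $e^{\theta s}\omega_{p,\ell}(\kappa s)$ is nondecreasing if $\theta\ge\kappa\min(\ell,1)$, and bounded otherwise. This gives the stated bound. For $p=1$ we take $\theta=\kappa k$. \qed

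\subsection{Proof of the upper bound in Theorem~\ref{th:super}}

The hypotheses imply that, for every $j>(d+\beta)/p'$, there is $c_j>0$ with
\begin{equation}\label{eq:sup}
\psi_{\br{x}^j,p}\le-c_j\br{x}^\beta\qquad\text{for large }|x|.
\end{equation}
This also holds with $1$ in place of $p$, and, when $p>1$, with $\infty$ in place of $p$. In particular \eqref{C} holds, and \eqref{D} holds with $m=\br{x}^k$ and any $\theta$. Fix $\theta>\lambda$. By \eqref{eq:T1} and \eqref{eq:T3}, it suffices to find a splitting of type $(\eps,\theta)$ with $\eps>0$.

Choose $\sigma\in[0,1]$ and $\eps>0$ satisfying \eqref{eq:param} and $\ell+\eps<\alpha+\sigma+\beta$. We repeat the proof of Lemma~\ref{lem:split} with $\theta'=\theta$. There, the condition $h\in L^p_{k+\eps}$ served only to show that $H\in L^p_{k+\eps}$. By Duhamel's formula and Tonelli's theorem,
$$
H\le H_0+\int_0^\infty e^{\theta s}U_sKH_0\,ds,\qquad H_0:=\int_0^\infty e^{\theta s}T^V_sh\,ds.
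$$
By Step 2 of that proof, it is enough to show that $H_0\in L^p_{k+\eps}$ when $A$ is large, with a threshold independent of $r$.

If $p=1$, choose $j\in(0,\alpha+\sigma)$ with $j+\beta\ge k+\eps$, and let $w=\br{x}^j$. By \eqref{eq:I0} and \eqref{eq:sup}, for large $A$ and some $c'>0$,
$$
I_0[w]-E\cdot\nabla w+(\theta-V)w\le-c'\br{x}^{j+\beta}.
$$
Apply \eqref{eq:ito} to $\widetilde X^x$ and integrate against $h(x)\,dx$. This gives $c'\|H_0\|_{1,j+\beta}\le\|h\|_{1,j}<\infty$.

If $p>1$, let $w=\br{x}^{-d-\alpha-\sigma-\beta}$. Then $\dv E+E\cdot\nabla w/w=\psi_{1/w,\infty}$. By \eqref{eq:I0} and \eqref{eq:sup}, for large $A$,
$$
I_0[w]+E\cdot\nabla w+(\dv E+\theta-V)w\le-c'\br{x}^\beta w=-c'h.
$$
Now \eqref{eq:ito} for $Y$ and \eqref{eq:rev} give $c'H_0\le w$. Finally $w\in L^p_{k+\eps}$, because $\ell+\eps<\alpha+\sigma+\beta$. \qed

\section{Optimality}\label{sec:opt}

\subsection{The range of weights}

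The following lemma proves Theorem~\ref{th:main}(i), with $\beta=0$, and completes the proof of Theorem~\ref{th:super}.

\begin{lem}\label{lem:range}
Let $|E|\le C\br{x}^{1+\beta}$ with $\beta\ge0$. Assume that $\ell>1+\alpha+\beta$, or that $p<\infty$ and $\ell=1+\alpha+\beta$. Then $N_{p,k}$ is unbounded on every interval $[0,t_0]$, $t_0>0$.
\end{lem}

\begin{proof}
Take $g\in C_c^\infty$ with $\br{g}=0$ and $\int xg\ne0$. Suppose that $g_t:=S_tg$ is bounded in $L^p_k$ on $[0,t_0]$. Since $\ell>1$, it is bounded in $L^1_\sigma$ for some $\sigma>1$, so $z(t):=\int xg_t$ is continuous. Moreover,
\begin{equation}\label{eq:tail}
R^{1+\alpha+\beta}\int_{R<|x|<2R}|g_t|\le CR^{1+\alpha+\beta-\ell}\,\|\one_{|x|>R}\,g_t\|_{p,k}.
\end{equation}
The right-hand side is bounded uniformly in $t\le t_0$ and $R\ge1$, and tends to $0$ as $R\to\infty$ for each $t$.

Let $\varphi\in C_c^\infty(\{1<|x|<2\})$. The function $\Phi:=I[\varphi]$ is smooth with bounded gradient. Use $\varphi_R:=\varphi(\cdot/R)$ in \eqref{eq:weak} and multiply by $R^{1+\alpha}$. Since $|E\cdot\nabla\varphi_R|\le CR^\beta\one_{R<|x|<2R}$, estimate \eqref{eq:tail} shows that all terms except the one containing $I$ tend to $0$. For that term, $\br{g_s}=0$ gives
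$$
R^{1+\alpha}\int I[\varphi_R]\,g_s=\int R\big(\Phi(x/R)-\Phi(0)\big)g_s(x)\,dx\longrightarrow\nabla\Phi(0)\cdot z(s),
$$
with a bound uniform in $s$. Hence $\nabla\Phi(0)\cdot\int_0^tz(s)\,ds=0$ for all $t\le t_0$. The vector $\nabla\Phi(0)=-\int\varphi\,\nabla\nu$ can be chosen arbitrarily. So $z(0)=0$, a contradiction.
\end{proof}

\subsection{The exponent at infinity}

In this subsection $E$ satisfies the hypotheses of Theorem~\ref{th:main}, and $k$ is any real number. Put $L:=\|\nabla E\|_{L^\infty}$ and $\psi:=\psi_{\br{x}^k,p}$. The function $\psi$ is bounded and $C^1$, with $|\nabla\psi|\le C\br{x}^{-\delta}$. For bounded $s$, $\br{\phi_s(x)}$ is comparable to $\br{x}$. Also $|\nabla\phi_s|\le e^{L|s|}$.

By Liouville's formula, the logarithm in \eqref{eq:Theta} equals $\int_0^t\psi(\phi_s(x))ds$. The function
$$
\Psi(t):=\limsup_{|x|\to\infty}\int_0^t\psi(\phi_s(x))\,ds
$$
is subadditive, and $|\Psi(t)|\le Ct$. So the limit in \eqref{eq:Theta} exists, and $-\Theta_{p,k}=\inf_{t>0}\Psi(t)/t$. Since $E\cdot x/\br{x}^2$ is bounded, $\Theta_{p,k}$ is Lipschitz in $k$. Clearly $\Theta_{1,k}=k\,\Theta_{1,1}$ for $k>0$.

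\begin{lem}\label{lem:weight}
For every $\theta<\Theta_{p,k}$ there is a weight $m$ of order $k$ with $\psi_{m,p}\le-\theta+C\br{x}^{-\delta}$.
\end{lem}

\begin{proof}
Choose $t_0$ with $\Psi(t_0)<-\theta t_0$, and put
$$
u_0(x):=\int_0^{t_0}\Big(1-\frac s{t_0}\Big)\psi(\phi_s(x))\,ds.
$$
This function is bounded and $C^1$, with $|\nabla u_0|\le C\br{x}^{-\delta}$. Differentiating along the flow and integrating by parts in $s$, we find
$$
\psi-E\cdot\nabla u_0=\frac1{t_0}\int_0^{t_0}\psi\circ\phi_s\,ds\le-\theta\qquad\text{for large }|x|.
$$
Let $u:=u_0*\zeta$. Then $m:=\br{x}^ke^u$ is a weight, and $\psi_{m,p}=\psi-E\cdot\nabla u$. Since $E$ is Lipschitz and $|\nabla\psi|+|\nabla u_0|\le C\br{x}^{-\delta}$, this differs from $(\psi-E\cdot\nabla u_0)*\zeta$ by at most $C\br{x}^{-\delta}$.
\end{proof}

\begin{lem}\label{lem:lower}
For all $t\ge0$, we have $N_{p,k}(t)\ge2^{-d-1}e^{\Psi(t)}\ge2^{-d-1}e^{-\Theta_{p,k}t}$.
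\end{lem}

\begin{proof}
Fix $t$. By Gronwall's lemma, $|X^x_t-\phi_t(x)|\le e^{Lt}\sup_{s\le t}|Z_s|$. Since $\phi_{-t}$ is Lipschitz, there is $R$ such that
$$
\PP\big(|\phi_{-t}(X^x_t)-x|<R\big)\ge3/4\qquad\text{for all }x.
$$
For $|x_0|>2R$, put $Q:=B(x_0,R)$, $Q':=\phi_t(B(x_0,2R))$ and $g:=\one_Q-\one_{-Q}$. The probability that $X_t^x\in Q'$ is at least $3/4$ for $x\in Q$, and at most $1/4$ for $x\in-Q$. Hence
$$
\frac{|Q|}2\le\int_{Q'}S_tg\le\|S_tg\|_{p,k}\;|Q'|^{1/p'}\sup_{y\in Q'}\br{y}^{-k}.
$$
Let $|x_0|\to\infty$. Then $\|g\|_{p,k}\sim(2|Q|)^{1/p}\br{x_0}^k$ and $\sup_{Q'}\br{y}^{-k}\sim\br{\phi_t(x_0)}^{-k}$. If $p>1$, the decay of $\nabla\dv E$ also gives $|Q'|\sim2^d|Q|\det\nabla\phi_t(x_0)$. It follows that
$$
N_{p,k}(t)\ge(1+o(1))\,2^{-1-1/p-d/p'}\exp\int_0^t\psi(\phi_s(x_0))\,ds.
$$
We take the upper limit and use $1/p+d/p'\le d$.
\end{proof}

\subsection{Proof of the main result}

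Parts (i) and (ii) of Theorem~\ref{th:main} follow from Lemmas~\ref{lem:range} and~\ref{lem:lower}. We prove (iii).

By Lemma~\ref{lem:weight}, condition \eqref{C} holds, and \eqref{D} holds for every $\theta\in(0,\Theta_{p,k})$. In particular $\lambda_*>0$. Let $0<a<\min(\Theta_{p,k},\lambda_*)$. If $\ell<1+\alpha$, Theorem~\ref{th:sharp}(i) gives $N_{p,k}(t)\le Ce^{-at}$. If $p=\infty$ and $\ell=1+\alpha$, choose $k'<k$ so close to $k$ that $(p,k')$ is admissible and $\Theta_{p,k'}>a$. Then
$$
\Gamma_k(t)\le\Gamma_{k'}(t)\le CN_{p,k'}(t)\le Ce^{-at}.
$$
Lemma~\ref{lem:split} provides a splitting of type $(0,a)$, and \eqref{eq:T1} again gives $N_{p,k}(t)\le Ce^{-at}$. In both cases $N_{p,k}$ is bounded, and
$$
\limsup_{t\to\infty}t^{-1}\log N_{p,k}(t)\le-\min(\Theta_{p,k},\lambda_*).
$$

Conversely, suppose that $\liminf t^{-1}\log N_{p,k}(t)<-a<0$. Since $N_{p,k}$ is bounded and submultiplicative, $N_{p,k}(t)\le Ce^{-at}$. Then $a\le\Theta_{p,k}$ by (ii), and $a\le\lambda_*$ by Lemma~\ref{lem:conv}. This proves (iii). The assertion about $p=1$ follows from (i)--(iii) and $\Theta_{1,k}=k\,\Theta_{1,1}$. \qed

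\subsection{Proof of Corollary~\ref{cor:harm}}

For $E(x)=x$ we have $\psi_{\br{x}^k,p}=-\ell+k\br{x}^{-2}$, so $\Theta_{p,k}=\ell$. Lemmas~\ref{lem:range} and~\ref{lem:lower} settle the non-admissible cases, and they give $N_{p,k}(t)\ge2^{-d-1}e^{-\ell t}$.

For $0<\ell<1+\alpha$, the upper bound is Theorem~\ref{th:sharp}(ii) with $\kappa=1$ and $\theta=\ell$. For $p=\infty$ and $\ell=1+\alpha$, it follows from Lemma~\ref{lem:mono} and \eqref{eq:T1}, applied to a splitting of type $(0,1)$.

It remains to prove the lower bound when $\ell\ge1$. Since $X^x_t=e^{-t}x+\int_0^te^{s-t}dZ_s$, there is $c_0>0$ such that
$$
\widehat{S_tg}(\xi)=\widehat g(e^{-t}\xi)\,\exp\big(-c_0(1-e^{-\alpha t})|\xi|^\alpha\big).
$$
For $2\le R\le2e^t$, let $g:=x_1|x|^{-d-2}\one_{1<|x|<R}$, which is odd. Take $\xi=(1/2,0,\dots,0)$ and use $\sin u\ge u/2$ on $[0,1]$. With constants $c,c'>0$, we get
$$
C\|S_tg\|_{p,k}\ge\|S_tg\|_{L^1}\ge c\int\sin\big(e^{-t}x_1/2\big)\,g(x)\,dx\ge c'e^{-t}\log R.
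$$
The choice $R=2$ gives $N_{p,k}(t)\ge C^{-1}e^{-t}$. If $\ell=1$, then $\|g\|_{p,k}\le C(\log R)^{1/p}$, and the choice $R=2e^t$ gives $N_{p,k}(t)\ge C^{-1}(1+t)^{1/p'}e^{-t}$. \qed

\begin{rem}
Several questions are not settled here. We do not compute $\lambda_*$ for a general force. For $p>1$, we do not know the exact exponent when $\dv E$ oscillates at infinity on a bounded scale. In Theorem~\ref{th:super}, we do not treat $\ell\le\beta/p'$, nor the endpoint $p=\infty$, $\ell=1+\alpha+\beta$. For $E=\br{x}^\beta x$ with $\beta<0$ we have $\Theta_{p,k}=0$, so there is no decay in operator norm, and we do not address the algebraic rates of \cite{La,Po}. Finally, unlike those of \cite{MT}, our constants are not claimed to be uniform as $\alpha\to2$.
\end{rem}

\end{document}
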